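\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}

\title{Steady-State Heavy-Traffic Limits for Many-Server Queues with Generally Dependent Service and Patience Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the steady-state behavior, under square-root staffing, of a many-server queue with Poisson arrivals whose service and patience times have a general joint law. The outcome is decided by the service requirement of the least patient customers. If this requirement has a nonzero limit in law, then for every staffing parameter the diffusion-scaled stationary distributions converge, together with their means and the delay probability. The limit is the unique stationary solution of a nonlinear stochastic Volterra equation; it is mixing and attracts the transient solutions. The dependence may have any sign and any strength. If the requirement vanishes, the system is efficiency driven unless it has spare capacity. If it diverges, the delay probability tends to zero for every staffing parameter, even a negative one. For a Gaussian copula with exponential marginals, the three cases are zero, positive and negative correlation. We assume moment conditions, a positive patience density at the origin, and a service law that is not singular.
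\end{abstract}

\section{Introduction}

Abandonment regulates a large service system by removing work from it. When service and patience times are independent, an abandoning customer removes one mean service time on average. This suffices to keep a system with square-root staffing in the quality-and-efficiency-driven (QED) regime, even if it is slightly overloaded \cite{GMR}. Data from call centers \cite{Reich} and restaurants \cite{DV} indicate, however, that the two times are dependent. Yu and Perry \cite{YP} showed how much this can matter. If the two times are exponential and proportional, abandonment is invisible at the diffusion scale, and a slightly overloaded system with $n$ servers has a queue of order $n^{3/4}$ rather than $\sqrt n$. They expected this effect to extend beyond their model, and pointed out that general dependence leads to infinite-dimensional limits.

This paper answers the steady-state question for a general joint law of the service time $S$ and the patience time $T$. We show when square-root staffing produces the QED regime, identify the limit of the stationary distributions in that case, and describe what happens otherwise.

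{\em The Least Patient Customers.} Waiting times are short in a large system, so only customers with very small patience abandon. The relevant object is therefore the law of $S$ given $T\le v$, as $v\downarrow0$. Let the mean service time be $1$ and the arrival rate be approximately $n-\beta\sqrt n$. Under the conditions of Section \ref{secModel} there are three cases.
\begin{itemize}
\item The conditional law converges to that of a variable $S_0$ that is not identically zero. Then the system is in the QED regime for every $\beta\in\RR$. The diffusion-scaled stationary number in system converges to the unique stationary solution of
\[
X(t)=\xi(t)-\beta+\int_0^\infty X(t-s)^+P(S\in ds)-\theta\int_0^\infty X(t-s)^+P(S_0>s)\,ds .
\]
Here $\xi$ is the stationary Gaussian limit of the infinite-server queue and $\theta$ is the patience density at $0$. This is our main result (Theorems \ref{ThErg} and \ref{ThSS}).
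\item The conditional mean tends to $0$. For $\beta>0$ the limit is that of the queue without abandonment. For $\beta\le0$ the delay probability tends to $1$. For $\beta<0$ we also find the size of the queue, which extends the $n^{3/4}$ law of \cite{YP} (Theorem \ref{ThED}).
\item The conditional mean tends to $\infty$. Then the delay probability tends to $0$ for every $\beta$, and the number of idle servers is of larger order than $\sqrt n$ (Theorem \ref{ThQD}).
\end{itemize}

{\em The Main Difficulty.} The kernel of the limit equation is a signed measure, so the equation is not monotone. It need not be contractive either: while the queue is positive, it can amplify perturbations exponentially (Section \ref{secDiff}). We obtain tightness from an exact convolution equation for the $n$th system, which yields an energy identity with two nonnegative terms. We obtain uniqueness by a feedback control of the arrival noise, which damps all unstable frequencies at a finite Girsanov cost. No Markov state descriptor is needed.

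{\em Implications.} In the QED regime, the dependence enters only through the law of $S_0$. A correlation coefficient does not even determine the regime. For example, with $T$ exponential, both $S=T$ and $S=s_0+T$ ($s_0>0$) are perfectly correlated models, but only the second is QED for all $\beta$. Moreover, the Erlang-A asymptotics do not survive a Gaussian copula with any nonzero correlation, however small (Corollary \ref{CorGauss}).

\subsection{Background and Related Literature}

Steady-state limits under square-root staffing were obtained for $M/M/n$ in \cite{HW}, for $M/M/n+M$ in \cite{GMR}, and for $M/M/n+G$ in \cite{ZM}. Phase-type service with independent exponential patience is treated in \cite{DDG,BD}. For general service times, Reed \cite{Reed} derived a convolution equation as the transient limit by comparing the queue with an infinite-server system; our representation adapts this idea. Independent abandonment was added in \cite{MM}. Without abandonment, the stationary distributions are tight \cite{GG}, and they converge under smoothness and $(3+\ep)$-moment assumptions \cite{AR2}.

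For dependent service and patience times, \cite{WBP} studies a fluid approximation, and \cite{MP} poses the derivation of many-server limits as an open problem. Fluid limits for a different model, with partial service, are proved in \cite{GPF}. The closest works are \cite{YP} and the recent preprint \cite{SFDE}, which obtains an infinite-delay stochastic functional differential equation as the limit under positive dependence. We have seen only excerpts of \cite{SFDE} and use none of its results; it may overlap with ours in the positively dependent case. We know of no published steady-state limit that allows general marginals and dependence of arbitrary sign.

The use of a Girsanov feedback to prove unique ergodicity of equations with memory comes from the asymptotic coupling method; see \cite{BM,HMS,KS}. Aghajani and Ramanan \cite{AR1} applied that method to the limit of the $GI/GI/n$ queue. Our estimate of the cost is a frequency-domain positivity argument of a kind that is classical for Volterra equations \cite{GLS}.

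\subsection{Notation}

We write $y^+=\max\{y,0\}$ and $y^-=(-y)^+$. The $L^2(P)$ norm is $\|\cdot\|$, function norms are $\|\cdot\|_{L^p}$, and the total variation norm is $\|\cdot\|_{TV}$. For a finite signed measure $m$ on $\RR_+=[0,\infty)$, let $(m*z)(t)=\int z(t-s)\,m(ds)$. Integrable functions are identified with measures, and functions on $\RR_+$ are extended by zero. When the time argument of a stationary process is omitted in a probability or an expectation, it is $0$. The constants $C,c>0$ do not depend on $n$ and may change from line to line. Estimates are asserted for all sufficiently large $n$. Convergence in distribution is denoted by $\Ra$.

\subsection{Organization}

Section \ref{secModel} defines the model and Section \ref{secMain} states the theorems. Section \ref{secRep} derives the convolution equation. Section \ref{secProofs} proves the theorems from several supporting results, which are established in Sections \ref{secLimit}--\ref{secLemmas}.

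\section{The Model}\label{secModel}

System $n$ has $n$ servers, an infinite buffer and the first-come-first-served discipline. Arrivals are Poisson with rate $\lm^n$, where
\begin{equation}\label{staff}
\beta^n:=(n-\lm^n)/\sqrt n\to\beta\in\RR .
\end{equation}
Customers carry i.i.d.\ copies of a pair $(S,T)$ with law $F$ on $(0,\infty)^2$, independent of the arrival times. A customer is served if and only if $T$ exceeds the wait offered on arrival; otherwise the customer leaves after $T$ time units. Let $G$ be the law of $S$, let $\bar G(s)=P(S>s)$, and take $E[S]=1$. The following holds throughout.

\begin{assumption}\label{Ass}
(a) $E[(S+T)^p]<\infty$ for some $p>1$. (b) $G$ has a nonzero absolutely continuous component. (c) $P(T\le v)/v\to\theta\in(0,\infty)$ as $v\downarrow0$.
\end{assumption}

For $v>0$ and $s\ge0$ define
\[
\ell(v):=E[S;\,T\le v],\qquad h_v(s):=v^{-1}P(S>s,\,T\le v).
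\]
Thus $\ell(v)$ is the mean work lost per arrival when the offered wait is $v$. The function $h_v$ is nonincreasing on $\RR_+$, is bounded uniformly in $v$, and has integral $\ell(v)/v$. The product $vh_v(s)$ is nondecreasing in $v$; we read it as $0$ when $v=0$ or $s<0$. The three cases of the introduction are as follows, with limits taken as $v\downarrow0$.
\begin{itemize}
\item[(R)] The law of $S$ given $T\le v$ converges weakly to that of a variable $S_0$ with $P(S_0>0)>0$, and $\limsup E[S^{3/2}\mid T\le v]<\infty$.
\item[(Z)] $E[S\mid T\le v]\to0$, and $\sup_{v>0}E[S^r\mid T\le v]<\infty$ for some $r>2$.
\item[(I)] $E[S\mid T\le v]\to\infty$.
\end{itemize}
These cases leave out laws for which the limits fail to exist or the moment bounds fail. Put $h(s):=\theta P(S_0>s)$ under (R), and $h:=0$ under (Z). In both cases, dominated convergence and Fatou's lemma give
\begin{equation}\label{hconv}
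\|h_v-h\|_{L^1}\to0\ \text{ as }v\downarrow0,\qquad \sup_{v>0}\|h_v\|_{L^1}<\infty,\qquad \int_0^\infty\sqrt s\,h(s)\,ds<\infty .
\end{equation}

\subsection{Preliminary: The Stationary System}

Let $\Pi^n=\{(u_i,S_i,T_i)\}$ be a Poisson process on $\RR\times(0,\infty)^2$ with intensity $\lm^n du\,F(ds,d\tau)$, where $u_i$ is an arrival time. Customer $i$ leaves by time $u_i+S_i+T_i$. As in \cite[Theorem 1]{YP}, the system is therefore empty whenever the infinite-server queue with holding times $S_i+T_i$ is empty. Such times are unbounded in both directions. Restarting from them defines a stationary version on $\RR$, adapted to the arrivals, with which the system couples from any finite initial state. We always use this version.

Let $Z^n(t)$ be the number in service, $Q^n(t)$ the number waiting, and $X^n=Z^n+Q^n$. Let $V^n(t)$ be the right-continuous offered wait. It is the smallest coordinate of the Kiefer--Wolfowitz workload vector \cite[Chapter XII]{Asm}, in which a customer who will abandon brings zero work. Hence $t+V^n(t)$ is nondecreasing, and $V^n(t)>0$ if and only if $Z^n(t)=n$. Since arrivals are Poisson, the delay probability is $P(V^n>0)$ and the abandonment probability is $P^n_{ab}:=E[V^nh_{V^n}(0)]$.

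\begin{lemma}\label{LemTail}
There is $v_*\ge1$ such that $P(V^n>v)\le2^{-n}(v/v_*)^{-n(p-1)}$ for all $v\ge v_*$.
\end{lemma}

\begin{proof}
If $V^n(0)>v$, then $n$ customers who arrived by time $0$ are in service at time $v$. The number of $i$ with $u_i\le0$ and $u_i+S_i+T_i>v$ is Poisson with mean $m=\lm^nE[(S+T-v)^+]\le Cnv^{1-p}$. So $P(V^n>v)\le m^n/n!\le(eCv^{1-p})^n$.
\end{proof}

\section{Main Results}\label{secMain}

\subsection{Limit Theorems Under Diffusion Scaling}\label{secDiff}

Let $W$ be a Gaussian white noise on $\RR\times(0,\infty)$ with intensity $du\,G(ds)$, and put
\[
\xi(t):=W(A_t),\qquad A_t:=\{(u,s):u\le t<u+s\}.
\]
This is a stationary Gaussian process with covariance $E[(S-|t|)^+]$. For $t\ge0$ write $\xi=\xi_0+\xi_1$, where $\xi_0(t):=W(A_t\cap\{u\le0\})$. The increments of these three processes over a time $t$ have variance at most $2t$, so we may take the processes continuous. With $\mu(ds):=G(ds)-h(s)\,ds$, the limit equation is
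\begin{equation}\label{limit}
X(t)=\xi(t)-\beta+(\mu*X^+)(t),\qquad t\in\RR .
\end{equation}
Let $\FF_t$ be generated by $\{X(s):s\le t\}$ and the restriction of $W$ to $\{u\le t\}$. A {\em stationary solution} is a continuous stationary process $X$ with $E|X(0)|<\infty$, defined together with $W$, such that \eqref{limit} holds and, for every $t$, the restriction of $W$ to $\{u>t\}$ is independent of $\FF_t$.

For a locally bounded Borel function $\varphi$ on $\RR_+$, let $\Gamma(\varphi)$ be the locally bounded solution of the transient equation
\[
y(t)=\varphi(t)+\int_{[0,t]}y(t-s)^+\mu(ds),\qquad t\ge0 .
\]
Since $\mu$ has no atom at $0$, Picard iteration in an exponentially weighted supremum norm shows that this solution exists and is unique. Let $\HH$ be the space of bounded Borel functions on $\RR_+$ that are square integrable and vanish at infinity.

\begin{theorem}[Ergodicity]\label{ThErg}
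Assume either (R) with $\beta\in\RR$, or (Z) with $\beta>0$.

(i) Equation \eqref{limit} has a stationary solution $X$. Its law is unique, and it is mixing.

(ii) Let $d\in\HH$ and $Y=\Gamma(\xi-\beta+d)$. The finite-dimensional distributions of $Y(t+\cdot)$ converge to those of $X$ as $t\to\infty$. If $E[S^2]<\infty$, the same holds for $Y=\Gamma(\xi_1-\beta+d)$.
\end{theorem}

\begin{theorem}[Steady-State Limit]\label{ThSS}
Under the hypotheses of Theorem \ref{ThErg}, the finite-dimensional distributions of the stationary processes $\wh X^n:=(X^n-n)/\sqrt n$ converge to those of $X$, and $\sqrt nV^n(0)\Ra X(0)^+$. The sequences $\wh X^n(0)$ and $\sqrt nV^n(0)$ are uniformly integrable. Moreover,
\[
P(V^n>0)\to P(X>0)\in(0,1),\qquad n^{-1/2}E[Q^n]\to E[X^+],\qquad \sqrt n\,P^n_{ab}\to\theta E[X^+].
\]
\end{theorem}

For independent exponential times, $\mu(ds)=(1-\theta)e^{-s}ds$ and \eqref{limit} is the Erlang-A diffusion of \cite{GMR}.

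We explain why dependence changes the stability problem. As long as two solutions with the same noise stay positive, their difference obeys a linear equation with characteristic function $1-\wh\mu(z)$, where $\wh\mu$ is the Laplace transform. Under independence this equals $(1-\wh G(z))(1+\theta/z)$, which has no zero with $\mathrm{Re}\,z>0$. Now consider
\[
1-e^{-z}+\theta(1-e^{-3z/4})/z ,
\]
which corresponds formally to $S=1$ and $S_0=3/4$. By the implicit function theorem it has a zero at $2\pi i+\theta(1+i)/(2\pi)+O(\theta^2)$ for small $\theta$. Give a fraction $\ep$ of the customers service time $3/4$ and exponential patience with rate $\theta/\ep$. Give the others patience $1$ and a service density concentrated near $1$. Then (R) holds with $S_0=3/4$, and by Hurwitz's theorem the unstable zero persists when $G$ is close enough to the point mass at $1$. Theorems \ref{ThErg} and \ref{ThSS} cover such systems.

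\subsection{Limit Theorems Outside the QED Regime}

\begin{theorem}[Efficiency-Driven Case]\label{ThED}
Assume (Z) and $\beta\le0$. Then $\wh X^n(0)\to\infty$ in probability and $P(V^n>0)\to1$. If in addition $\beta<0$, $\ell$ is regularly varying at $0$, and $v_n$ satisfies $\sqrt n\,\ell(v_n)\to-\beta$, then
\[
V^n(0)/v_n\Ra1\qquad\text{and}\qquad Q^n(0)/(nv_n)\Ra1 .
\]
\end{theorem}

In particular, if $\ell(v)\sim cv^\alpha$, the queue is asymptotic to $(-\beta/c)^{1/\alpha}n^{1-1/(2\alpha)}$. The model of \cite{YP} has $\ell(v)\sim\theta^2v^2/2$, and we recover the value $n^{3/4}\sqrt{-2\beta}/\theta$ found there. At $\beta=0$, Theorem \ref{ThED} also removes the restriction $\theta<1$ from \cite[Proposition 3.1]{YP}.

\begin{theorem}[Quality-Driven Case]\label{ThQD}
Assume (I). For every $\beta\in\RR$, $\wh X^n(0)\to-\infty$ in probability and $P(V^n>0)\to0$.
\end{theorem}

\begin{coro}\label{CorGauss}
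Let $S$ and $T$ be exponential and joined by a Gaussian copula. If its correlation is negative, the delay probability tends to $0$ for every $\beta$. If it is zero, the delay probability tends to the Erlang-A limit. If it is positive, the delay probability tends to the Erlang-C limit when $\beta>0$ and to $1$ when $\beta\le0$.
\end{coro}

\begin{proof}
Given $T\le v$, as $v\downarrow0$, the normal score of $S$ tends in probability to $+\infty$ under negative correlation and to $-\infty$ under positive correlation. The first case gives (I). In the second case $S$ is stochastically increasing in $T$, so $E[S^3\mid T\le v]\le E[S^3]$ and (Z) holds. With $h=0$, \eqref{limit} is the diffusion of \cite{HW}.
\end{proof}

\section{Sample-Path Representation}\label{secRep}

This section uses only Assumption \ref{Ass}. We often drop the superscript $n$, and we put $c_n:=\lm/\sqrt n\sim\sqrt n$. Customer $i$ is offered the wait $V_i=V(u_i-)$. Define
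\[
w(t):=\mathrm{Leb}\{u\le t:\ u+V(u)>t\}.
\]
Since $u+V(u)$ is nondecreasing, $\{u:u+V(u)>t\}$ is a half-line with left endpoint $t-w(t)$. Hence, for $v>0$,
\begin{equation}\label{wV}
w(t)>v\ \Longrightarrow\ V(t-v)>v\ \Longrightarrow\ w(t)\ge v .
\end{equation}
By stationarity, {\em $w(0)$ and $V(0)$ have the same law}. Also, for $v\ge0$ and measurable $\varphi\ge0$, Fubini's theorem gives
\begin{equation}\label{fub}
\int\varphi(t)(w(t)-v)^+dt=\iint\varphi(t)1\{u+v\le t<u+V(u)\}\,dt\,du .
\end{equation}
If $Z(t)<n$, then $V(t)=0$ and so $w(t)=0$. The process
\[
x:=\frac{\lm w-(n-Z)}{\sqrt n}
\]
therefore has positive part $q:=x^+=c_nw$ and negative part $x^-=(n-Z)/\sqrt n$.

\subsection{A Martingale Representation}

We count every customer as waiting for the whole offered wait, whether or not the customer abandons. Define
\begin{align*}
Q_v(t)&:=\#\{i:0\le t-u_i<V_i\},& L(t)&:=\#\{i:V_i\le t-u_i<V_i+S_i,\ T_i\le V_i\},\\
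N(t)&:=\#\{i:0\le t-u_i<S_i\},& J(t)&:=\#\{i:S_i\le t-u_i<S_i+V_i\}.
\end{align*}
Splitting $[0,V_i+S_i)$ first at $V_i$ and then at $S_i$ gives
\begin{equation}\label{count}
Q_v+Z+L=N+J .
\end{equation}
Since $V(u-)$ is predictable, each of $Q_v(t)$, $J(t)$ and $L(t)$ is the integral of a predictable indicator against $\Pi^n$. Their compensators are $\lm w(t)$, $\lm(G*w)(t)$ and $\sqrt n\,a(t)$, respectively, where
\begin{equation}\label{adef}
a(t):=c_n\int V(u)\,h_{V(u)}\big(t-u-V(u)\big)\,du .
\end{equation}
By the isometry for compensated Poisson integrals, the compensated counts have mean $0$ and variances $\lm E[V]$, $\lm E[V]$ and $\lm E[\ell(V)]$.

For $\varphi\in L^2(du\,G(ds))$, let $W^n(\varphi)$ be $n^{-1/2}$ times the integral of $\varphi$ against the compensated $\Pi^n$. Define $\xi^n,\xi^n_0,\xi^n_1$ from $W^n$ as in Section \ref{secDiff}, so that $\xi^n=(N-\lm)/\sqrt n$. The finite-dimensional distributions of $W^n$ converge to those of $W$ by the central limit theorem. Now \eqref{count} becomes the exact equation
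\begin{equation}\label{main}
x=f+G*q-a,\qquad f:=\xi^n-\beta^n+e,
\end{equation}
where $\sqrt n\,e:=(J-\lm G*w)-(Q_v-\lm w)-(L-\sqrt n\,a)$. We have $E[e]=0$ and $\|e\|^2\le CE[V+\ell(V)]$. By Lemma \ref{LemTail},
\begin{equation}\label{ebound}
\|f\|\le C,\qquad\text{and}\qquad\|e\|\to0\ \text{ if }V^n(0)\Ra0 .
\end{equation}
Equations \eqref{adef} and \eqref{main} also give
\begin{equation}\label{mean}
E[a]=c_nE[\ell(V)],\qquad E[x^-]=\beta^n+E[a],\qquad x^-\le(|f|+a)1\{q=0\}.
\end{equation}

\subsection{Energy and Increment Estimates}

For a stationary square-integrable process $z$, put
\[
\EE(z):=E[z(z-G*z)]=\tfrac12\int\|z(s)-z(0)\|^2G(ds).
\]
Lemma \ref{LemTail} shows that $\|q\|<\infty$. Multiplying \eqref{main} by $q$ and using $qx=q^2$, we obtain the energy identity
\begin{equation}\label{energy}
\EE(q)+E[qa]=E[qf]\le C\|q\| .
\end{equation}
Both terms on the left are nonnegative, whatever the dependence between $S$ and $T$.

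The next two lemmas are proved in Section \ref{secLemmas}. Let $k(t):=e^{-t}$ for $t\ge0$.

\begin{lemma}\label{LemRes}
There is a finite signed measure $\rho$ on $\RR_+$ with $\bar G*\rho=k$ and $(\delta_0-G)*\rho=\delta_0-k$.
\end{lemma}

\begin{lemma}\label{LemInc}
Let $z$ be a measurable stationary process. There is $C$, depending only on $G$, such that for all $t$:

(a) $E|z(t)-z(0)|\le C(1+|t|)\,E|z-G*z|$ if $z(0)$ is integrable;

(b) $\|z(t)-z(0)\|\le C(1+|t|)\,\EE(z)^{1/2}$ if $z(0)$ is square integrable.
\end{lemma}

Fix $y\ge0$ and let $z=(q-y)^+$. Since $a\ge0$, \eqref{main} gives $z-G*z\le f^+1\{q>y\}$. The left side has mean zero, so $E|z-G*z|\le2E[f^+;q>y]$. Lemma \ref{LemInc}(a) and \eqref{ebound} now give
\begin{equation}\label{inc}
E\big|(q(t)-y)^+-(q(0)-y)^+\big|\le C(1+|t|)\,P(q>y)^{1/2}.
\end{equation}
In particular, $E|q(t)-q(0)|\le C(1+|t|)$, even when $q(0)$ is not tight.

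\section{Proofs of Main Results}\label{secProofs}

\subsection{Proof of Theorem \ref{ThErg}}

The key step is the following coupling, proved in Section \ref{secLimit}.

\begin{prop}\label{PropCouple}
Let $X$ be a stationary solution, let $d$ be an $\FF_0$-measurable random element of $\HH$, and let $Y=\Gamma(\xi-\beta+d)$. There are a process $\wt X$ on $\RR_+$ and a probability $\wt P$, equivalent to $P$, such that:

(a) $Y(t)-\wt X(t)\to0$ almost surely as $t\to\infty$;

(b) the joint law of $\wt X$ and the $\FF_0$-measurable variables under $\wt P$ equals that of $X|_{\RR_+}$ and the same variables under $P$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ThErg}]
Existence is part of Proposition \ref{PropLimit} below. Let $X$ be any stationary solution, and take $Y=\Gamma(\xi-\beta)$. Let $\sigma_t$ denote the time shift. Call $\Phi$ a test functional if $\Phi(y)$ is a bounded Lipschitz function of finitely many values $y(t_j)$, $t_j\ge0$.

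Let $U$ be a bounded functional on $C(\RR)$ that is measurable with respect to the remote past $\bigcap_t\sigma(y(s):s\le t)$, and put $U_t:=U(\sigma_tX)$. The entire process $(U_t)$ is $\FF_0$-measurable. By the ergodic theorem,
\[
\frac1\tau\int_0^\tau|\Phi(\sigma_tX)-U_t|\,dt\to\Lambda\quad\text{a.s. as }\tau\to\infty,\qquad E[\Lambda]=E|\Phi(X)-U_0| .
\]
The averages over negative times have the same limit, so we may take $\Lambda$ to be $\FF_0$-measurable. By Proposition \ref{PropCouple}(b), the convergence also holds with $\wt X$ in place of $X$, almost surely under $\wt P$ and hence under $P$. By part (a), it holds with $Y$ in place of $X$. Taking expectations,
\begin{equation}\label{transfer}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau E|\Phi(\sigma_tY)-U_t|\,dt=E|\Phi(X)-U_0| .
\end{equation}
Take $U=0$ and $\Phi\ge0$. The left side then depends only on the law of $\xi$, which proves uniqueness.

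Next let $U$ be general. The remote past of $X$ is contained in every $\FF_t$, so it is independent of $W$ and hence of $Y$. If $U_0'$ is an independent copy of $U_0$, the triangle inequality gives $E|U_0-U_0'|\le2E|\Phi(\sigma_tY)-U_t|$ for every $t\ge0$. By \eqref{transfer},
\[
E|U_0-U_0'|\le2E|\Phi(X)-U_0| .
\]
Replacing $U$ by $U\circ\sigma_s$ does not change the left side. The right side can then be made arbitrarily small by a choice of $s$ and $\Phi$, because bounded Lipschitz cylinder functionals are dense in $L^1$. So the remote past of $X$ is trivial. By reverse martingale convergence, $X$ is mixing.

For (ii), apply Proposition \ref{PropCouple} with the given $d$. Write $D(\wt X)$ for the $\wt P$-conditional expectation of $dP/d\wt P$ given $\wt X$. Then $D(X)$ has mean $1$, and mixing gives
\[
E[\Phi(\sigma_tY)]=E[\Phi(\sigma_t\wt X)]+o(1)=E[D(X)\Phi(\sigma_tX)]+o(1)\to E[\Phi(X)].
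\]
Finally, the sets $A_t\cap\{u\le0\}$ decrease in $t\ge0$. Thus $\xi_0(t)$ is a Brownian motion evaluated at time $E[(S-t)^+]$, and it is bounded and tends to $0$. Also $E\|\xi_0\|_{L^2}^2=E[S^2]/2$. If $E[S^2]<\infty$, then $\xi_0\in\HH$ almost surely, and we may replace $d$ by $d-\xi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThSS}}

We use three propositions, proved in Section \ref{secQueue}, and a lemma, proved in Section \ref{secLimit}.

\begin{prop}\label{PropUI}
Under the hypotheses of Theorem \ref{ThErg}, the sequence $q^n(0)$ is uniformly integrable. Under (R) it is bounded in $L^2$.
\end{prop}

\begin{prop}\label{PropLimit}
Under the hypotheses of Theorem \ref{ThErg}, $E|\wh X^n-x^n|\to0$ and the sequence $x^n(0)$ is uniformly integrable. Every subsequence has a further subsequence along which the finite-dimensional distributions of $x^n$ converge to those of a stationary solution.
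\end{prop}

\begin{prop}\label{PropIdle}
If $V^n(0)\Ra0$ and $E[(x^n)^-]\to0$, then $q^n(0)\to\infty$ in probability.
\end{prop}

\begin{lemma}\label{LemReg}
(a) If a measurable, stationary and integrable process satisfies \eqref{limit} almost surely for each $t$, then it has a continuous version $X$, and $E\sup_{[0,1]}|X|<\infty$.

(b) Every stationary solution satisfies $P(X(0)=0)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThSS}]
Proposition \ref{PropLimit} and uniqueness give the convergence of $x^n$ and $\wh X^n$, and the uniform integrability of $\wh X^n(0)$. Since $c_nV(0)$ has the law of $q(0)$, the statements about $\sqrt nV^n(0)$ follow from Proposition \ref{PropUI}. Lemma \ref{LemReg}(b) gives $P(V^n>0)=P(x^n>0)\to P(X>0)$. The limits of $E[Q^n]$ and $P^n_{ab}$ follow from uniform integrability, since $Q^n=(X^n-n)^+$ and $h_v(0)\to\theta$ boundedly.

If $P(X>0)=0$, then \eqref{limit} gives $X=\xi-\beta$, a contradiction. If $P(X>0)=1$, then $E[(x^n)^-]\to0$, and Proposition \ref{PropIdle} contradicts the tightness of $q^n(0)$.
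\end{proof}

\subsection{Proof of Theorem \ref{ThED}}

Under (Z), the lost work $a$ behaves like an instantaneous function of the wait. The following form of this statement is proved in Section \ref{secQueue}.

\begin{prop}\label{PropLocal}
Assume (Z). Then $V^n(0)\Ra0$. For fixed $\eta\in(0,1)$ and any positive $v=v(n)\to0$,
\[
E\big[(a-c_n\ell(v))^+;\ w\le(1-\eta)v\big]\to0,\qquad
E\big[(c_n\ell(v)-a)^+;\ w\ge(1+\eta)v\big]\to0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{ThED}]
Let $\psi:\RR_+\to[0,1]$ be nondecreasing, with $\psi(0)=0$ and Lipschitz constant $b$. Its primitive $\Psi$ is convex, so $\psi(y)(y-y')\ge\Psi(y)-\Psi(y')$. By stationarity, $E[\psi(q)(q-G*q)]\ge0$. Multiplying \eqref{main} by $\psi(q)$ therefore gives
\[
E[\psi(q)(a+\beta^n)]\le E[\psi(q)\xi^n]+\|e\| .
\]
For $\tau>0$, stationarity and \eqref{inc} give
\[
E[\psi(q)\xi^n]=\frac1\tau\int_0^\tau E[\psi(q(t))\xi^n(t)]\,dt\le\Big\|\frac1\tau\int_0^\tau\xi^n(t)\,dt\Big\|+C\sqrt{b(1+\tau)} .
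\]
The covariance of $\xi^n$ is $(\lm/n)E[(S-|t|)^+]$, so the first term tends to $0$ as $\tau\to\infty$, uniformly in $n$. Also $\|e\|\to0$, by Proposition \ref{PropLocal} and \eqref{ebound}. Hence there is a function $\ep(b)$, tending to $0$ as $b\downarrow0$, such that
\begin{align}
E[\psi(q)(a+\beta^n)]&\le\ep(b)+o(1),\label{test1}\\
E[x^-]&\le E[(1-\psi(q))(a+\beta^n)]+\ep(b)+o(1).\label{test2}
\end{align}
The second line follows from the first and \eqref{mean}. The $o(1)$ terms do not depend on $\psi$.

Take $\psi(y)=\min\{y/M,1\}$, and use Proposition \ref{PropLocal} with $v=2M/c_n$ and $\eta=1/2$. Since $\ell(v)=o(v)$, we have $c_n\ell(v)\to0$, and so $E[(1-\psi(q))a]\to0$. As $\beta\le0$, \eqref{test2} gives $\limsup E[x^-]\le\ep(1/M)$ for every $M$. By Proposition \ref{PropIdle}, $q(0)\to\infty$ in probability. In particular, $P(V>0)\to1$.

By \eqref{wV} and the monotonicity of $u+V(u)$,
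\begin{equation}\label{Qw}
\begin{aligned}
Q(0)&\ge\#\{i:-v<u_i\le0,\ T_i>v\}&&\text{on }\{w(0)>v\},\\
Q(0)&\le\#\{i:-v\le u_i\le0\}&&\text{on }\{w(0)\le v\}.
\end{aligned}
\end{equation}
Both counts are Poisson with mean asymptotic to $nv$ when $v\to0$. Taking $v=M/c_n$ with $M$ arbitrary shows that $\wh X^n(0)\to\infty$ in probability.

Now let $\beta<0$, and let $\alpha$ be the index of regular variation of $\ell$. Since $0<\ell(v)=o(v)$, we have $\alpha\ge1$, $v_n\to0$ and $c_nv_n\to\infty$. Fix a positive $y\ne1$. Let $\psi$ rise linearly from $0$ to $1$ on the interval with endpoints $yc_nv_n$ and $y^2c_nv_n$, so that $b\to0$. Use Proposition \ref{PropLocal} with $v=\sqrt y\,v_n$, for which
\[
c_n\ell(v)+\beta^n\to(y^{\alpha/2}-1)|\beta| .
\]
If $y>1$, then \eqref{test1} gives $E[\psi(q)]\to0$. If $y<1$, then \eqref{test2} gives $E[1-\psi(q)]\to0$. Thus $w(0)/v_n\Ra1$, and the same holds for $V(0)$. The limit for $Q$ follows from \eqref{Qw}.
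\end{proof}

\subsection{Proof of Theorem \ref{ThQD}}

\begin{proof}[Proof of Theorem \ref{ThQD}]
{\em Step 1: $q(0)\Ra0$.} We have $E[q-G*q;\,q>0]=E[G*q;\,q=0]\ge0$. Multiplying \eqref{main} by $1\{q>0\}$ therefore gives
\begin{equation}\label{aq}
E[a;\,q>0]\le C .
\end{equation}
Fix $y>0$, and put $v=y/c_n$ and $I(t)=1\{q(t)>y\}$. Suppose $I(-s)=1$, and let $u=-s-v$. Then $V(u)>v$ by \eqref{wV}. If also $V(u)\le v_*\le s$, then $0\le-u-V(u)\le s$, so the integrand of \eqref{adef} at $t=0$ is at least $vh_v(s)$. Hence
\begin{equation}\label{alow}
a(0)\ge y\int_0^\infty h_v(s)I(-s)\,ds-Cyv_*-R^n ,
\end{equation}
where $R^n\ge0$ and $E[R^n]\le c_nP(V>v_*)\to0$.

Fix $\ep>0$. Call $s>0$ sparse if $\int_{-s}^0I<\ep s$. The set of $t\in[0,s]$ with $I(t)=1$ and $\int_0^tI<\ep s$ has measure at most $\ep s$. By stationarity,
\[
P(I(0)=1,\ s\text{ is sparse})\le\ep\qquad\text{for every }s .
\]
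The probability density $vh_v/\ell(v)$ is nonincreasing, so it is a mixture of the uniform densities on intervals $[0,s]$. By Markov's inequality, the event that $I(0)=1$ and the sparse $s$ carry more than half of the mixing measure has probability at most $2\ep$. On the rest of $\{I(0)=1\}$, the integral in \eqref{alow} is at least $\ep\ell(v)/(2v)$, which tends to $\infty$ by (I). By \eqref{aq} and \eqref{alow}, that part has vanishing probability. Hence $\limsup P(q>y)\le2\ep$.

{\em Step 2.} Step 1 gives $V(0)\Ra0$, so $\|e\|\to0$. Since $q\le y+(q-y)^+$ for every $y>0$, Step 1 and \eqref{inc} show that $(G*q)(0)$ and $\int_{-\tau}^\tau q$ tend to $0$ in probability, for each $\tau$. By \eqref{main}, for each fixed $t$,
\[
x(t)=\xi^n(t)-\beta-a(t)+o_P(1).
\]
Let $t>0$. The functions $h_v$ are uniformly bounded and nonincreasing on $\RR_+$, so
\[
a(t)-a(0)\le Cc_n\int V(u)1\{0<u+V(u)\le t\}\,du .
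\]
By \eqref{fub}, the part with $V(u)\le v_*$ is at most $C\int_{-v_*}^tq$. The remaining part has mean $Cc_nt\,E[V;V>v_*]\to0$. Since $x(t)\le q(t)=o_P(1)$, we conclude that
\[
x(0)\le\xi^n(0)-\xi^n(t)+o_P(1).
\]
Using this for $t=1,\dots,m$ gives, for every $M$,
\[
\limsup_{n\to\infty}P(x(0)>-M)\le P\Big(\max_{1\le j\le m}\xi(j)\le\xi(0)+M+1\Big).
\]
The Gaussian sequence $\xi(j)$ has vanishing covariances, so it is ergodic and almost surely unbounded above. The right side therefore tends to $0$ as $m\to\infty$. Finally, on $\{x(0)<0\}$ we have $\wh X^n(0)=x(0)$ and $V(0)=0$.
\end{proof}

\section{Proofs of Supporting Results for the Limit Equation}\label{secLimit}

The singular part of $\mu$ is that of $G$, and it has mass less than $1$. Approximating the density of the remaining part in $L^1$, we can write
\begin{equation}\label{split}
\mu=\mu_1+g,\qquad\kappa:=\|\mu_1\|_{TV}<1,\qquad g\in C_c^\infty(0,\infty).
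\end{equation}

\subsection{Proof of Proposition \ref{PropCouple}}

{\em Step 1: the memory term.} On $\RR_+$ we have $X=\Gamma(\xi-\beta+R)$, where
\[
R(t):=\int_{(t,\infty)}X(t-s)^+G(ds)-\int_0^\infty h(t+s)X(-s)^+ds=:R_G(t)-R_h(t)
\]
is $\FF_0$-measurable. We claim that $R\in\HH$ almost surely.

By Lemma \ref{LemReg}(a) and the Borel--Cantelli lemma, $X(-s)^+\le M(1+s)$ for all $s\ge0$, with a finite random $M$. Hence $R_G(t)\le M\,E[1+S;S>t]$, which is bounded and tends to $0$. Also $E\int_0^\infty R_G=E[X^+]<\infty$. So $R_G\in\HH$.

By continuity and the ergodic theorem, $M':=\sup_{s>0}s^{-1}\int_{-s}^0X^+$ is finite. Since $h$ is nonincreasing, $R_h(t)\le M'\int_t^\infty h$. By Minkowski's inequality, the function $t\mapsto\int_t^\infty h$ has $L^2$ norm at most $\int\sqrt s\,h(s)\,ds$. This is finite by \eqref{hconv}, so $R_h\in\HH$.

{\em Step 2: the feedback.} All convolutions in the rest of this proof involve functions on $\RR_+$. Choose $K$ such that $|\wh g(i\omega)|\le K/(1+\omega^2)$ for all real $\omega$. Since $\mathrm{Re}\,\wh k(i\omega)=1/(1+\omega^2)$,
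\begin{equation}\label{passive}
\mathrm{Re}\big(1-\wh\mu(i\omega)+K\wh k(i\omega)\big)\ge1-\kappa,\qquad\omega\in\RR .
\end{equation}
Let $\wt X$ be the locally bounded solution, obtained by Picard iteration, of
\begin{equation}\label{controlled}
\wt X=\xi-\beta+R+\mu*\wt X^++Kk*(Y^+-\wt X^+).
\end{equation}
Put $D:=Y-\wt X$ and $\Delta:=Y^+-\wt X^+$. Then
\begin{equation}\label{diff}
D=d-R+(\mu-Kk)*\Delta,\qquad\Delta^2\le D\Delta .
\end{equation}
Let $\Delta_\tau:=\Delta1_{[0,\tau]}$. Multiply the equation in \eqref{diff} by $\Delta_\tau$ and integrate. The convolution is causal, so we may replace $\Delta$ by $\Delta_\tau$ inside it. Plancherel's theorem and \eqref{passive} give
\[
(1-\kappa)\|\Delta_\tau\|_{L^2}^2\le\int\Delta_\tau\big(\Delta_\tau-(\mu-Kk)*\Delta_\tau\big)\le\|d-R\|_{L^2}\|\Delta_\tau\|_{L^2}.
\]
Letting $\tau\to\infty$, we obtain the pathwise bound
\begin{equation}\label{cost}
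\|\Delta\|_{L^2}\le(1-\kappa)^{-1}\|d-R\|_{L^2}.
\end{equation}
Next write $D=D_0+\mu_1*\Delta$, where $D_0:=d-R+(g-Kk)*\Delta$. The convolution of two $L^2$ functions is bounded and vanishes at infinity, so $D_0$ has both properties. Since $|\Delta|\le|D|$ and $D$ is locally bounded, $\sup|D|\le(1-\kappa)^{-1}\sup|D_0|$. Fatou's lemma then gives $\limsup_{t\to\infty}|D(t)|\le\kappa\limsup_{t\to\infty}|D(t)|$. This proves (a).

{\em Step 3: the change of measure.} Let $B(t):=W((0,t]\times(0,\infty))$. This standard Brownian motion is the arrival noise. We have
\[
\xi_1(t)=\int_0^t\bar G(t-u)\,dB(u)+\zeta(t)=B(t)-(G*B)(t)+\zeta(t),
\]
where $\zeta(t)$ is the integral of $1\{0<u\le t\}\big(1\{s>t-u\}-\bar G(t-u)\big)$ against $W$. The processes $\zeta$ and $B$ are jointly Gaussian and uncorrelated, and the pair is independent of $\FF_0$. So $B$ is a Brownian motion for the filtration $\GG_t:=\FF_0\vee\sigma(\zeta)\vee\sigma(B(s):s\le t)$.

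Define $\gamma:=K\rho*\Delta$, with $\rho$ from Lemma \ref{LemRes}. Then $\bar G*\gamma=Kk*\Delta$. The Picard iterations show that $\gamma$ is progressively measurable. By \eqref{cost}, $\|\gamma\|_{L^2}\le C\|d-R\|_{L^2}$, and this bound is finite and $\GG_0$-measurable. Novikov's condition therefore holds on $[0,\infty)$, conditionally on $\GG_0$. Hence
\[
\frac{d\wt P}{dP}:=\exp\Big(-\int_0^\infty\gamma\,dB-\frac12\int_0^\infty\gamma^2\,dt\Big)
\]
defines a probability that is equivalent to $P$ and agrees with $P$ on $\GG_0$. By Girsanov's theorem, $\wt B:=B+\int_0^\cdot\gamma$ is a Brownian motion under $\wt P$, independent of $\GG_0$. With the $\GG_0$-measurable function $\varphi:=\xi_0-\beta+R+\zeta$, Step 1 and \eqref{controlled} read
\[
X|_{\RR_+}=\Gamma(\varphi+B-G*B),\qquad\wt X=\Gamma(\varphi+\wt B-G*\wt B).
\]
This proves (b). \qed

\subsection{Proof of Lemma \ref{LemReg}}

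(a) Call the given process $X'$. Let $Y_0=0$ and $Y_{j+1}=\xi-\beta+g*(X')^++\mu_1*Y_j^+$. Each $Y_j$ is continuous and has finite norm $\sup_tE\sup_{[t,t+1]}|Y_j|$. The iteration contracts this norm by the factor $\kappa$, so it converges to a continuous process $X$ of finite norm. By \eqref{limit} and \eqref{split},
\[
\sup_tE|X(t)-X'(t)|\le\kappa\sup_tE|X(t)-X'(t)| .
\]
Thus $X$ is a version of $X'$. It satisfies \eqref{limit} for all $t$ simultaneously, since both sides are continuous.

(b) For $0<t\le1$, stationarity and \eqref{split} give
\begin{equation}\label{holder}
(1-\kappa)E|X(t)-X(0)|\le E|\xi(t)-\xi(0)|+\|g(\cdot+t)-g\|_{L^1}E[X^+]\le C\sqrt t .
\end{equation}
By \eqref{limit}, $X(t)$ is the sum of $\xi_1(t)$, an $\FF_0$-measurable variable, and
\[
\int_{[0,t]}\big(X(t-s)^+-X(0)^+\big)\mu(ds).
\]
The last term has $L^1$ norm at most $C|\mu|([0,t])\sqrt t=o(\sqrt t)$. The variable $\xi_1(t)$ is normal, independent of $\FF_0$, and has variance $E[\min\{S,t\}]\sim t$. Hence, for each $\ep>0$, $P(X(t)=0)\le C\ep+o(1)$ as $t\downarrow0$. This probability does not depend on $t$, so it is zero. \qed

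\section{Remaining Proofs Regarding the Stationary Queues}\label{secQueue}

\subsection{Proof of Proposition \ref{PropUI}}

Assume (R). There are $s_0,c>0$ such that $h_v(s)\ge c$ for $0\le s\le s_0$ and $0<v\le v_*$. For small $v$ this follows from (R), and for the other $v$ from the monotonicity of $vh_v$. Define
\[
\bar q(t):=\frac1{s_0}\int_t^{t+s_0}q(s)\,ds,\qquad\Omega:=\frac1{s_0}\int_0^{v_*+s_0}|q(s)-q(0)|\,ds .
\]
Then $|\bar q(t)-q(0)|\le\Omega$ for $0\le t\le v_*$. By Lemma \ref{LemInc}(b) and \eqref{energy}, $\|\Omega\|\le C\|q\|^{1/2}$.

Write $V=V(0)$. Shifting time by $-u$ in \eqref{adef}, we get
\[
E[qa]=c_nE\Big[V\int_0^\infty h_V(s)\,q(V+s)\,ds\Big]\ge c\,s_0\,c_nE[V\bar q(V);\,V\le v_*].
\]
The same shift in the definition of $w$ gives $E[q\bar q]=c_nE\int_0^V\bar q(t)\,dt$. Hence
\begin{align*}
E[q\bar q]&\le c_nE[V(\bar q(V)+2\Omega);\,V\le v_*]+c_n\|q\|\int_0^\infty P(V>\max\{t,v_*\})^{1/2}dt\\
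&\le CE[qa]+2\|q\|\|\Omega\|+C\|q\| ,
\end{align*}
where we used $\|c_nV\|=\|q\|$ and Lemma \ref{LemTail}. Combining this with \eqref{energy},
\[
\|q\|^2\le E[q\bar q]+\|q\|\|\Omega\|\le C\|q\|+C\|q\|^{3/2}.
\]
So $\|q\|\le C$.

Now assume (Z) and $\beta>0$. Then $E[S^r]<\infty$. Let $V^\circ$ and $Q^\circ$ be the stationary wait and queue length in the $M/GI/n$ queue with the same arrival rate and service law, and no abandonment. The Kiefer--Wolfowitz recursion is monotone in the service times, so $V$ is stochastically smaller than $V^\circ$.

We use the following consequence of \cite[Theorems 1 and 2]{LG}. If $G$ has a finite moment of order greater than $2$, there are $r'>2$ and $C$, depending only on $G$, such that
\[
P\big(Q^\circ\ge y/(1-\lm/n)\big)\le Cy^{-r'/2}\qquad\text{for all }y>0,\ n\ge1,\ \lm<n .
\]
By the distributional form of Little's law \cite{HN}, $Q^\circ$ has the mixed Poisson law with mean $\lm V^\circ$. By Chebyshev's inequality, a Poisson variable with mean $m\ge8$ is at least $m/2$ with probability at least $1/2$. Thus, for $y\ge1$,
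\[
P(q\ge y)\le P(\lm V^\circ\ge y\sqrt n)\le2P(Q^\circ\ge y\sqrt n/2)\le Cy^{-r'/2}.
\]
This gives uniform integrability. \qed

\subsection{Proof of Proposition \ref{PropLimit}}

By Proposition \ref{PropUI}, $c_nV$ is uniformly integrable. In particular, $V\Ra0$ and $\|e\|\to0$. By \eqref{fub},
\[
(h*q)(t)=c_n\int\!\!\int_0^{V(u)}h(t-u-y)\,dy\,du .
\]
Comparing this with \eqref{adef} and using stationarity,
\[
E|a-h*q|\le E[c_nV\ep(V)],\qquad\ep(v):=\sup_{0\le y\le v}\|h_v(\cdot-v)-h(\cdot-y)\|_{L^1(\RR)} .
\]
By \eqref{hconv}, $\ep(v)$ is bounded and tends to $0$ as $v\downarrow0$. So $E|a-h*q|\to0$, and \eqref{main} becomes
\begin{equation}\label{approx}
E\big|x-\xi^n+\beta-\mu*x^+\big|\to0 .
\end{equation}
The variables $(h*q)(0)$ are uniformly integrable because the variables $q(0)$ are. Hence so are $a(0)$ and, by \eqref{ebound} and \eqref{mean}, $x(0)$.

Next, $\wh X^n-x=(Q-\lm w)/\sqrt n$. We have $\|Q_v-\lm w\|^2=\lm E[V]=O(\sqrt n)$. Also $0\le Q_v-Q$, and this difference counts only customers with $T_i\le V_i$. Its mean is therefore at most $\lm E[V\cdot Vh_V(0)]=o(\sqrt n)$, because $vh_v(0)=P(T\le v)$ is bounded and tends to $0$. So $E|\wh X^n-x|\to0$.

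The argument for \eqref{holder}, applied to \eqref{approx}, gives
\begin{equation}\label{modulus}
E|x^n(t)-x^n(0)|\le C\sqrt t+o(1),\qquad\text{uniformly in }0\le t\le1 .
\end{equation}
Given a subsequence, choose a further one along which the variables $x^n(t)$ and $W^n(\varphi)$ converge jointly in law, for rational $t$ and for $\varphi$ in a countable dense subset of $L^2(du\,G(ds))$. By \eqref{modulus} and the bound $\|W^n(\varphi)\|\le C\|\varphi\|_{L^2}$, the limit $(X,W)$ extends by $L^1$-continuity to all $t$ and $\varphi$, and all joint finite-dimensional distributions converge. The process $W$ is a white noise. The process $X$ is stationary, integrable and $L^1$-continuous, so it has a measurable version.

By \eqref{modulus} and $E|x^n|\le C$, the convolution $(\mu*(x^n)^+)(t)$ can be approximated in $L^1$ by a finite linear combination of values of $(x^n)^+$, with an error whose $\limsup$ in $n$ is arbitrarily small. The same approximation applies to $X$. Hence \eqref{approx} yields \eqref{limit} almost surely for each $t$.

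For $s\le t$, $x^n(s)$ depends only on the points of $\Pi^n$ with $u_i\le t$. The independence required of a stationary solution thus holds for $(x^n,W^n)$, and it passes to the limit. Lemma \ref{LemReg}(a) completes the proof. \qed

\subsection{Proof of Proposition \ref{PropIdle}}

Suppose that $P(q\le M)\ge\delta>0$ along a subsequence. By \eqref{main}, $x^-\ge q-G*q-f$. Also
\[
\int_0^1\!\!\int_{[0,t]}q(t-s)\,G(ds)\,dt\le\int_0^1q .
\]
Therefore
\[
\int_0^1x^-\ge-\Theta-\int_0^1\xi^n_1-\int_0^1e,\qquad
\Theta:=\int_0^1\Big(\int_{(t,\infty)}q(t-s)\,G(ds)+\xi^n_0(t)-\beta^n\Big)dt .
\]
By \eqref{inc} and $E[S]=1$, we have $E[|\Theta|;\,q(0)\le M]\le M+C$. So there is a constant $M'$ with $P(\Theta\le M')\ge\delta/2$ along the subsequence.

The variable $\Theta$ depends only on customers who arrived by time $0$. It is thus independent of $\int_0^1\xi_1^n$, which converges to a nondegenerate normal variable. Since $\|e\|\to0$, the probability that $\int_0^1x^-\ge1$ stays bounded away from $0$ along the subsequence. This contradicts $E[x^-]\to0$. \qed

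\subsection{Proof of Proposition \ref{PropLocal}}

For $0<\delta\le1$ and $s\ge0$, put $b_\delta(s):=\sup_{0<v\le\delta}h_v((s-\delta)^+)$. By (Z), $b_\delta(s)\le C(1+s)^{-r}$. Since $h_v(s)\le\ell(v)/(sv)$, we also have $b_\delta(s)\to0$ as $\delta\downarrow0$ for each $s>0$. By dominated convergence,
\begin{equation}\label{bdelta}
B_\delta:=\int_0^\infty(1+s)\,b_\delta(s)\,ds\to0\qquad\text{as }\delta\downarrow0 .
\end{equation}

For $0\le v\le\delta/2$, define $a_v:=c_n\int vh_v(-u-V(u))\,du$. The set $\{u:-s<u+V(u)\le0\}$ has measure $s+w(-s)-w(0)$. Hence
\[
a_v=c_n\ell(v)+\int_{\{\tau\le v\}}\big(q(-s)-q(0)\big)F(ds,d\tau),
\]
and \eqref{inc} gives
\begin{equation}\label{av}
E|a_v-c_n\ell(v)|\le CE[1+S;\,T\le v]\to0\qquad\text{as }v\to0 .
\end{equation}

{\em Upper bound.} Since $vh_v$ is nondecreasing in $v$, we have $a(0)-a_v\le I_1+I_2+I_3$. Here $I_1,I_2,I_3$ are the parts of \eqref{adef}, at $t=0$, in which $V(u)$ lies in $(v,\delta]$, $(\delta,v_*]$ and $(v_*,\infty)$, respectively. Only times $u$ with $u+V(u)\le0$ contribute. Put $v'=(1-\eta)v$ and $A=\{w(0)\le v'\}$.

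In $I_1$ we have $V(u)\le(V(u)-v')/\eta$, and $h_{V(u)}(-u-V(u))\le b_\delta(-t)$ for all $t\in[u,u+V(u)]$. By \eqref{fub},
\[
I_1\le\frac{c_n}\eta\int_0^\infty b_\delta(s)(w(-s)-v')^+ds .
\]
On $A$ we have $c_n(w(-s)-v')^+\le|q(-s)-q(0)|$. So $E[I_1;A]\le CB_\delta/\eta$ by \eqref{inc}.

In $I_2$ put $s=-u-\delta\ge0$. Then $w(-s)\ge\delta$ by \eqref{wV}, and the integrand is at most $\bar G((s-v_*)^+)$. Hence
\[
E[I_2;A]\le\int_0^\infty\bar G((s-v_*)^+)\,p_n(s)\,ds,\qquad p_n(s):=c_nP\big(|q(-s)-q(0)|\ge c_n\delta/2\big).
\]
By \eqref{inc}, $p_n(s)\le C(1+s)/\delta$. Since $E[S^2]<\infty$, this gives an integrable majorant. Finally, $E[I_3]\le c_nP(V>v_*)\to0$.

First take $v=0$ and $\delta=1$. The bounds above give $E[a;\,q=0]\le C$. By \eqref{mean}, $E[x^-]\le C$ and $c_nE[\ell(V)]\le C$. As $\ell>0$ on $(0,\infty)$, it follows that $V\Ra0$, and then $\|V\|\to0$ by Lemma \ref{LemTail}. Lemma \ref{LemInc}(b) and \eqref{energy} now give, for fixed $s$ and $\delta$,
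\[
p_n(s)\le\frac{C(1+s)^2\,\EE(q)}{c_n\delta^2}\le\frac{C(1+s)^2\|V\|}{\delta^2}\to0 .
\]
So $E[I_2;A]\to0$ by dominated convergence. For $v=v(n)\to0$, we conclude that
\[
\limsup_{n\to\infty}E[(a(0)-a_v)^+;A]\le CB_\delta/\eta .
\]
The first limit in the proposition follows from \eqref{bdelta} and \eqref{av}.

{\em Lower bound.} By the same monotonicity,
\[
a_v-a(0)\le c_nv\int1\{V(u)<v\}\,h_v(-u-V(u))\,du\le c_nv\int_0^\infty1\{V(-s)<v\}\,b_\delta(s)\,ds .
\]
If $V(-s)<v$, then $w(v-s)\le v$ by \eqref{wV}. On $\{w(0)\ge(1+\eta)v\}$ this implies $c_nv\le|q(v-s)-q(0)|/\eta$. By \eqref{inc},
\[
E[(a_v-a(0))^+;\,w\ge(1+\eta)v]\le CB_\delta/\eta .
\]
The second limit follows from \eqref{bdelta} and \eqref{av}. \qed

\section{Remaining Proofs of Lemmas in Section \ref{secRep}}\label{secLemmas}

\begin{proof}[Proof of Lemma \ref{LemRes}]
We use the half-line Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}: if $m\in L^1(\RR_+)$ and $1+\wh m(z)\ne0$ for $\mathrm{Re}\,z\ge0$, then $\delta_0+m$ has a convolution inverse $\delta_0+m'$ with $m'\in L^1(\RR_+)$.

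The measure $\nu:=\delta_0-G+\bar G$ has transform $\wh\nu(z)=(1-\wh G(z))(1+z)/z$, with $\wh\nu(0)=1$. Since $G$ is nonlattice, $\wh\nu$ has no zero with $\mathrm{Re}\,z\ge0$. The singular part $G_s$ of $G$ has mass less than $1$, so $\delta_0-G_s$ is invertible by a Neumann series. Thus $\nu=(\delta_0-G_s)*(\delta_0+m)$ for some $m\in L^1(\RR_+)$, and $1+\wh m$ has no zero with $\mathrm{Re}\,z\ge0$. Hence $\nu$ has an inverse $\rho$, with
\[
\wh\rho(z)=\frac z{(1+z)(1-\wh G(z))}.
\]
Both identities follow by comparing Laplace transforms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemInc}]
(a) By Lemma \ref{LemRes}, $z-k*z=\rho*(z-G*z)$. The process $k*z$ is locally absolutely continuous with derivative $z-k*z$. Therefore
\[
E|z(t)-z(0)|\le(2+|t|)\,E|z-k*z|\le(2+|t|)\,\|\rho\|_{TV}\,E|z-G*z| .
\]

(b) The function $\phi(t):=\|z(t)-z(0)\|$ is even and subadditive. By Assumption \ref{Ass}(b), there is a bounded set $A$ of positive Lebesgue measure on which $G(ds)\ge c\,ds$. For some $t_0>0$ and all $|t|\le t_0$, the set $A\cap(A-t)$ has at least half the measure of $A$. Integrating $\phi(t)^2\le2\phi(s)^2+2\phi(s+t)^2$ over $s$ in this set gives
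\[
\phi(t)^2\le C\int_A\phi(s)^2ds\le C\EE(z),\qquad|t|\le t_0 .
\]
Subadditivity gives the bound for all $t$.
\end{proof}

\end{document}
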